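\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{\Large A Direct Proof of Submodular Concentration Under Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duppala, Li, Luque, Srinivasan, and Valieva proved a Chernoff lower-tail bound for monotone submodular functions of 1-negatively associated binary random variables. Their proof reduces to the independent case, which in turn rests on the FKG inequality or the entropy method. We prove the same theorem, with the same constant, by repeating one three-step inequality for each coordinate. The idea is to replace each random variable by a number slightly below its mean, rather than by an independent copy. The proof is self-contained and does not pass through the independent case.
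\end{abstract}

\section{Introduction}

The Chernoff bound for sums of independent binary random variables extends in two directions that matter for randomized rounding. The variables may be negatively correlated~\cite{PS97}, or the sum may be replaced by a monotone submodular function~\cite{CVZ10}. Duppala et al.~\cite{DLLSV25} showed that, for the lower tail, both extensions can be made at once under the following condition.

\begin{definition}[\cite{DLLSV25}]\label{def:1na}
Binary random variables $X_1,\ldots,X_n$ are \emph{1-negatively associated} if $\E[gh]\le\E[g]\,\E[h]$ whenever $g$ is a non-decreasing function of one variable $X_i$ and $h$ is a non-decreasing function of the others.
\end{definition}

We give a simpler proof of their main theorem.

\begin{theorem}[\cite{DLLSV25}]\label{thm:main}
Suppose that $X\in\{0,1\}^n$ has mean $x$ and 1-negatively associated coordinates, as is the case under negative association or negative regression. Suppose that $f:\{0,1\}^n\to[0,\infty)$ is monotone and submodular, with all marginal values in $[0,1]$. Write $F$ for its multilinear extension and put $\mu_0=F(x)$. Then for every $\delta\ge0$,
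$$\Pr[f(X)\le(1-\delta)\mu_0]\le\exp(-\mu_0\delta^2/2).$$
\end{theorem}

The earlier proof has two stages. For $t>0$ and a vector $X^*$ of independent binary variables with mean $x$, it shows that
\begin{equation}\label{eq:old}
\E\big[e^{-tf(X)}\big]\le\E\big[e^{-tf(X^*)}\big]\le\exp\big(-(1-e^{-t})\mu_0\big).
\end{equation}
The first inequality is an induction over the coordinates. One can shorten the write-up by observing that $-e^{-tf}$ is submodular and quoting the submodular dominance theorem of Qiu and Singla~\cite{QS22}, but that theorem is proved by the same kind of induction. The second inequality is the substance of the independent case. Chekuri, Vondr\'ak, and Zenklusen~\cite[Appendix~C]{CVZ10} prove it by a second induction, which calls the FKG inequality at every step. Vondr\'ak~\cite{Von10} derives it instead from the entropy method for self-bounding functions~\cite{BLM00}. Every earlier route to Theorem~\ref{thm:main} that we know of needs both stages.

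\paragraph{Techniques.}
We change the first stage so that the second is not needed. Since $F$ accepts fractional inputs, a coordinate $X_i$ can be replaced by a number. We show that replacing it by $\theta x_i$, where $\theta=1-\delta/2$, can only increase the expectation of $e^{-\delta F}$. Shrinking the mean by the factor $\theta$ pays for the fluctuations of $X_i$. After $n$ replacements no randomness is left, and we have
$$\E\big[e^{-\delta f(X)}\big]\le e^{-\delta F(\theta x)}\le e^{-\delta\theta\mu_0}.$$
Markov's inequality then gives exactly the exponent $-\mu_0\delta^2/2$. Each replacement uses Definition~\ref{def:1na} once, together with the bounds $1-v\le e^{-v}\le1-v+v^2/2$ for $v\ge0$. The basic properties of $F$ that we need are proved in Claim~\ref{clm:F}.

\paragraph{Applications.}
For uses of Theorem~\ref{thm:main} in dependent rounding, see~\cite{DLLSV25}. Section~\ref{sec:more} records two by-products of our proof. One is the sharper tail bound that follows from~\eqref{eq:old}, so the direct route loses nothing quantitatively. The other is a tail bound measured from $F((1-\epsilon)x)$. We do not reprove the first inequality of~\eqref{eq:old} itself, or the separate results of~\cite{DLLSV25} on read-$k$ families.

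\paragraph{Related Work.}
Several of our ingredients have precedents. Decoupling one coordinate at a time by a covariance inequality is the method of \cite{QS22,DLLSV25}; the resulting comparison for negatively associated variables goes back to Christofides and Vaggelatou~\cite{CV04}. The monotonicity check in our Lemma~\ref{lem:moment} is a linearized form of the one in~\cite{DLLSV25}.

Exponential potentials have been used to prove submodular lower-tail bounds for particular algorithms: swap rounding~\cite{CVZ10}, pipage rounding~\cite{HO14}, and random-order contention resolution~\cite{AAMPZ26}. The last of these, by Adamczyk et al., is the closest to our argument. It gives different weights to the value already collected and the fractional value remaining, and it bounds exponentials by linear functions. It requires a drift condition given each history, whereas we compare only unconditional expectations.

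Scaling the marginals to obtain a dimension-free bound appears in the bicriterion inequality of Alon et al.~\cite{AGP25}. That inequality concerns the upper tail of monotone Lipschitz functions of independent variables, and is proved by the entropy method. Our contribution is to carry out the scaling inside the decoupling step.

\section{Preliminaries}

\subsection{Notions of Negative Dependence}

Throughout, $X=(X_1,\ldots,X_n)$ is a random vector in $\{0,1\}^n$ with mean $x=(x_1,\ldots,x_n)$. Vectors are ordered coordinatewise, and $X_I=(X_i)_{i\in I}$.

\paragraph{Negative Association.}
This condition asks that $\E[g(X_J)h(X_I)]\le\E[g(X_J)]\,\E[h(X_I)]$ for all disjoint $I,J\subseteq[n]$ and all non-decreasing $g$ and $h$.

\paragraph{Negative Regression.}
This condition asks that, for all disjoint $I,J\subseteq[n]$ and all non-decreasing $h$, the map $a\mapsto\E[h(X_I)\mid X_J=a]$ be non-increasing on the support of $X_J$.

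\subsection{Submodular Functions}

\paragraph{Marginal Values.}
For $f:\{0,1\}^n\to\mathbb R$, the marginal value of coordinate $i$ at $z$ is
$$\Delta_if(z)=f(z_1,\ldots,z_{i-1},1,z_{i+1},\ldots,z_n)-f(z_1,\ldots,z_{i-1},0,z_{i+1},\ldots,z_n).$$
The function $f$ is \emph{monotone} if every $\Delta_if$ is non-negative, and \emph{submodular} if every $\Delta_if$ is non-increasing.

\paragraph{Multilinear Extension.}
Let $U_1,\ldots,U_n$ be independent and uniform on $(0,1)$. For $y\in[0,1]^n$, let $R(y)$ be the indicator vector of $\{j:U_j\le y_j\}$. The multilinear extension of $f$ is $F(y)=\E[f(R(y))]$. It agrees with $f$ on $\{0,1\}^n$, and it is affine in each coordinate $y_i$, with slope $\partial_iF(y)=\E[\Delta_if(R(y))]$. The following facts are standard (see, e.g.,~\cite{CCPV11}).

\begin{claim}\label{clm:F}
Let $f$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] $F$ is non-decreasing, and each $\partial_iF$ is non-increasing with values in $[0,1]$.
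\item[(b)] $F(\theta x)\ge\theta F(x)$ for all $\theta\in[0,1]$.
\end{itemize}
\end{claim}

\begin{proof}
Since $R(y)$ is non-decreasing in $y$, the properties in (a) are inherited from $f$ and $\Delta_if$. By (a), the derivative $\sum_ix_i\,\partial_iF(\theta x)$ of $\theta\mapsto F(\theta x)$ is non-increasing. This function is therefore concave, and $F(\theta x)\ge\theta F(x)+(1-\theta)F(0)\ge\theta F(x)$.
\end{proof}

\section{Submodular Chernoff Bounds}

\subsection{1-Negative Association}\label{sec:1na}

Applying Definition~\ref{def:1na} to $X_i$ and $-h$ gives the only property of $X$ that we use:
\begin{equation}\label{eq:dep}
\E[X_i\,h]\ge x_i\,\E[h]\qquad\text{for every non-increasing function $h$ of $X_1,\ldots,X_{i-1}$.}
\end{equation}

For completeness, we recall from \cite{QS22,DLLSV25} why the two classical conditions imply 1-negative association. For negative association, take $J=\{i\}$. For negative regression, let $g$ and $h$ be as in Definition~\ref{def:1na}. Their covariance is zero if $x_i\in\{0,1\}$, and otherwise it equals
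$$x_i(1-x_i)\,\big(g(1)-g(0)\big)\,\big(\E[h\mid X_i=1]-\E[h\mid X_i=0]\big)\le0.$$

\subsection{Proof of Submodular Concentration}\label{sec:proof}

We first bound the exponential moment, and then deduce the theorem.

\begin{lemma}\label{lem:moment}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}. If $t\ge0$ and $\theta\in[0,1]$ satisfy
\begin{equation}\label{eq:line}
e^{-tu}\le1-t\theta u\qquad\text{for all }u\in[0,1],
\end{equation}
then $\E[e^{-tf(X)}]\le e^{-tF(\theta x)}$.
\end{lemma}

\begin{proof}
For $0\le i\le n$, let
$$Z_i=F(X_1,\ldots,X_i,\theta x_{i+1},\ldots,\theta x_n).$$
Since $Z_n=f(X)$ and $Z_0=F(\theta x)$, it is enough to show that $\E[e^{-tZ_i}]\le\E[e^{-tZ_{i-1}}]$ for each $i\in[n]$.

Let $A$ and $D$ be the values of $F$ and $\partial_iF$ at the point $(X_1,\ldots,X_{i-1},0,\theta x_{i+1},\ldots,\theta x_n)$. As $F$ is affine in coordinate $i$,
$$Z_i=A+X_iD\qquad\text{and}\qquad Z_{i-1}=A+\theta x_iD.$$
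By Claim~\ref{clm:F}(a), both $e^{-tA}$ and $D$ are non-negative, non-increasing functions of $X_1,\ldots,X_{i-1}$, and hence so is their product. Therefore
\begin{align*}
\E\big[e^{-tZ_i}\big]
&\le\E\big[e^{-tA}(1-t\theta X_iD)\big]&&\text{by \eqref{eq:line} with $u=X_iD\in[0,1]$,}\\
&\le\E\big[e^{-tA}(1-t\theta x_iD)\big]&&\text{by \eqref{eq:dep} with $h=e^{-tA}D$,}\\
&\le\E\big[e^{-tZ_{i-1}}\big]&&\text{since $1-v\le e^{-v}$.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta>1$, then either $\mu_0=0$ or the event is empty, so assume $\delta\le1$. Take $t=\delta$ and $\theta=1-\delta/2$. Condition~\eqref{eq:line} holds because, for $u\in[0,1]$,
$$e^{-\delta u}\le1-\delta u+\delta^2u^2/2\le1-\delta(1-\delta/2)u.$$
Markov's inequality, followed by Lemma~\ref{lem:moment} and Claim~\ref{clm:F}(b), gives
\[
\Pr[f(X)\le(1-\delta)\mu_0]
\le e^{\delta(1-\delta)\mu_0}\,\E\big[e^{-\delta f(X)}\big]
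\le e^{\delta(1-\delta)\mu_0-\delta(1-\delta/2)\mu_0}
=e^{-\mu_0\delta^2/2}.\qedhere
\]
\end{proof}

\subsection{Further Tail Bounds}\label{sec:more}

Other choices of $t$ and $\theta$ give two more bounds, neither of which is needed for Theorem~\ref{thm:main}. The first is the sharper estimate reached inside the proof in~\cite{DLLSV25}. The second is a lower-tail analogue, for submodular functions under negative dependence, of the inequality in~\cite{AGP25}.

\begin{corollary}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}. For $\delta\in(0,1)$, $\epsilon\in[0,1]$, and $s\ge0$,
$$\Pr[f(X)\le(1-\delta)\mu_0]\le\left(\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\right)^{\mu_0}
\qquad\text{and}\qquad
\Pr\big[f(X)\le F((1-\epsilon)x)-s\big]\le e^{-2\epsilon s}.$$
\end{corollary}

\begin{proof}
For any $t>0$, convexity of $u\mapsto e^{-tu}$ gives~\eqref{eq:line} with $\theta=(1-e^{-t})/t\in[0,1]$. Lemma~\ref{lem:moment} and Claim~\ref{clm:F}(b) then give $\E[e^{-tf(X)}]\le\exp(-(1-e^{-t})\mu_0)$. The first bound follows from Markov's inequality with $e^{-t}=1-\delta$.

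For the second, take $t=2\epsilon$ and $\theta=1-\epsilon$. Condition~\eqref{eq:line} holds because $e^{-tu}\le1-tu+t^2u/2=1-t\theta u$ on $[0,1]$. By Markov's inequality and Lemma~\ref{lem:moment}, the probability is at most $e^{t(F(\theta x)-s)}\,e^{-tF(\theta x)}=e^{-2\epsilon s}$.
\end{proof}

\begin{thebibliography}{AAM+26}

\bibitem[AAM+26]{AAMPZ26}
M.~Adamczyk, S.~Arndt, B.~Moseley, K.~Pruhs, and M.~Zlatin.
Matroid contention resolution with concentration.
arXiv:2607.09268, 2026.

\bibitem[AGP+25]{AGP25}
N.~Alon, N.~Gravin, T.~Pollner, A.~Rubinstein, H.~Wang, S.~M. Weinberg, and Q.~Zhang.
A bicriterion concentration inequality and prophet inequalities for $k$-fold matroid unions.
In \emph{ITCS}, 2025. arXiv:2411.11741.

\bibitem[BLM00]{BLM00}
S.~Boucheron, G.~Lugosi, and P.~Massart.
A sharp concentration inequality with applications.
\emph{Random Structures \& Algorithms}, 16:277--292, 2000.

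\bibitem[CCPV11]{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40:1740--1766, 2011.

\bibitem[CV04]{CV04}
T.~C. Christofides and E.~Vaggelatou.
A connection between supermodular ordering and positive/negative association.
\emph{Journal of Multivariate Analysis}, 88:138--151, 2004.

\bibitem[CVZ10]{CVZ10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial structures.
In \emph{FOCS}, pages 575--584, 2010. Appendix references are to arXiv:0909.4348.

\bibitem[DLL+25]{DLLSV25}
S.~Duppala, G.~Z. Li, J.~Luque, A.~Srinivasan, and R.~Valieva.
Concentration of submodular functions and read-$k$ families under negative dependence.
In \emph{ITCS}, LIPIcs 325, article 47, 2025. arXiv:2309.05554.

\bibitem[HO14]{HO14}
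N.~J.~A. Harvey and N.~Olver.
Pipage rounding, pessimistic estimators and matrix concentration.
In \emph{SODA}, 2014. arXiv:1307.2274.

\bibitem[PS97]{PS97}
A.~Panconesi and A.~Srinivasan.
Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds.
\emph{SIAM Journal on Computing}, 26:350--368, 1997.

\bibitem[QS22]{QS22}
F.~Qiu and S.~Singla.
Submodular dominance and applications.
In \emph{APPROX/RANDOM}, 2022. arXiv:2207.04957.

\bibitem[Von10]{Von10}
J.~Vondr\'ak.
A note on concentration of submodular functions.
arXiv:1005.2791, 2010.

\end{thebibliography}

\end{document}
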